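# A short proof of Bringmann's asymptotic formula for partition ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Bringmann's asymptotic formula for the coefficients of Dyson's rank generating function at a $c$-th root of unity. The modular transformation comes from rescaling a lattice, and the only cancellation used is that in a Salié sum to prime modulus. The proof needs no Mordell integrals, residue calculations, Farey arcs or incomplete Kloosterman sums. It also covers even $c$, and it sharpens the error term from $O_{c,\varepsilon}(n^\varepsilon)$ to $O(c\log^2 2n)$.

## 1. Introduction

### The theorem

Write $e(x)=e^{2\pi ix}$. Fix coprime integers $0<a<c$ and put $u=a/c$. The rank of a partition is its largest part minus its number of parts. Let $N(m,n)$ count the partitions of $n$ with rank $m$, and put
$$A(u;n)=\sum_m N(m,n)\,e(mu).$$

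For $k\ge1$ and $(h,k)=1$, let $hh'\equiv-1\pmod k$ and $\omega_{h,k}=e^{\pi i s(h,k)}$, where $s(h,k)$ is the Dedekind sum. We regard $\zeta=e(h'/k)$ as a function of $h\in(\mathbb Z/k\mathbb Z)^\times$. For any function $f$ on this set, put
$$S_k[f]=\sum_{h\in(\mathbb Z/k\mathbb Z)^\times}\omega_{h,k}\,e(-nh/k)\,f(h).$$

Write $ku=M+\lambda$ with $M\in\mathbb Z$ and $-\frac12<\lambda\le\frac12$. Define a finite set $\mathcal P_k$ of pairs $(\delta,f)$ as follows.

- If $\lambda=0$, that is, if $c\mid k$, the only pair is $(\frac1{24},f_*)$, where
$$f_*=\frac{i(-1)^{M+1}e^{-3\pi iMuh'}}{\sin \pi uh'}=\frac{2(-1)^M\zeta^{-M(3M+1)/2}}{1-\zeta^{-M}}.$$
- If $0<|\lambda|<\frac16$, the pairs are $(\delta_r,\,2(-1)^{\lfloor ku\rfloor}\zeta^{m_r})$ for the integers $r\ge0$ with $\delta_r>0$, where
$$\delta_r=\tfrac1{24}+\tfrac32\lambda^2-(r+\tfrac12)|\lambda|,\qquad m_r=-\tfrac32M^2-\operatorname{sgn}(\lambda)(r+\tfrac12)M\in\mathbb Z.$$
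- Otherwise $\mathcal P_k$ is empty.

**Theorem.** *For all coprime $0<a<c$ and all $n\ge1$,*
$$A(u;n)=\frac{4\sqrt3\,\sin\pi u}{\sqrt{24n-1}}\sum_{k\le\sqrt n}\ \sum_{(\delta,f)\in\mathcal P_k}\frac{S_k[f]}{\sqrt k}\,\sinh\left(\frac{\pi\sqrt{2\delta(24n-1)}}{\sqrt3\,k}\right)+O(c\log^2 2n).$$

Here and below, all implied constants are absolute.

For odd $c$, the main term is exactly that of Bringmann [B, Theorem 1.1]. In her notation $k_1=k/(k,c)$, $c_1=c/(k,c)$, and $l/c_1$ is the fractional part of $ku$. Thus $L:=\lfloor ku\rfloor=(ak_1-l)/c_1$, and $L\equiv ak+l\pmod2$ because $c$ is odd. In her two ranges $0<l/c_1<\frac16$ and $\frac56<l/c_1<1$, we have $M=L$ and $M=L+1$ respectively, and her integer $m_{a,c,k,r}$ is
$$-\tfrac12(3L^2+L)-rL,\qquad\text{respectively}\qquad-\tfrac12(3L^2+5L+2)+r(L+1).$$
In both ranges this equals $m_r$, and her $\delta_{c,k,r}$ equals $\delta_r$. Her two exponential sums are therefore
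$$iB_{a,c,k}(-n,0)=\sin(\pi u)\,S_k[f_*],\qquad 2D_{a,c,k}(-n,m_{a,c,k,r})=S_k[2(-1)^L\zeta^{m_r}].$$
So the terms with $c\mid k$ form her first sum, and the remaining terms form her second.

### Previous work

For $c=2$, the asymptotic formula is due to Dragonette [D] and, with error $O(n^\varepsilon)$, to Andrews [A]. Bringmann and Ono [BO1] made it exact.

Bringmann [B] proved the formula for all odd $c$, with error $O_{c,\varepsilon}(n^\varepsilon)$, by extending Andrews' method. Hers is the only proof for all odd $c$ that I know. Related asymptotic problems have been treated by importing Zwegers' transformation theory [Z]; see, for example, [JR].

Sun [S1, S2] proved that for prime $c$ the series, extended to infinity, is an exact formula. For $c=2,3$ he obtained the error $O(n^{-1/147+\varepsilon})$, which is better than ours in those two cases. His proofs use Maass–Poincaré series and spectral theory.

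### What is new

The main contribution is the proof, which replaces each of the three laborious parts of [B].

1. **The transformation law.** In [B] this comes from a residue calculation at each $h/k$, in two cases, and it leaves $k$ Mordell integrals to estimate. We use a lattice sum with the same $n$-th Fourier coefficient as the generating function, up to a constant factor. Its transformation law is just its homogeneity.
2. **The dissection.** A smooth partition of unity replaces the Farey arcs and their subdivisions. Every sum over $h$ is then complete, and one norm estimate separates the main terms from everything else.
3. **The exponential sums.** We need no square-root bound for general moduli. We bound Salié sums at the primes dividing $k$ exactly once, and treat all other prime powers trivially.

The extension to even $c$ and the sharper error term require no extra work. We do not revisit the numerical application in [B] to the Andrews–Lewis inequalities.

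Several ideas are borrowed. The non-holomorphic completion of the rank function is due to Zwegers [Z] and Bringmann–Ono [BO2]. Eguchi and Sugawara [ES] wrote completed Appell–Lerch sums as Gaussian-damped lattice sums, and Lemma 1 is a variant of their identity. The evaluation in Lemma 2 is Salié's [Sa]. Summing over $h$ before estimating is Kloosterman's idea, and the unfolding in §5 is the usual one for Poincaré series. Everything we need from these sources is proved below.

### Classical facts used

Let $\tau=x+iy$ with $y>0$, and write $q^t=e(t\tau)$ and $(q)_\infty=\prod_{\nu\ge1}(1-q^\nu)$. Throughout, $j$ runs over $\mathbb Z$ and $\mu$ over $\frac12+\mathbb Z$. Besides Poisson summation, quadratic Gauss sums, quadratic reciprocity and Hankel's integral for $1/\Gamma$, we use the following facts.

**(F1) The rank generating function** ([AS]; see also [G]). This is also the starting point of [B]:
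$$1+\sum_{n\ge1}A(u;n)q^n=\frac{\sin\pi u}{(q)_\infty}\sum_j\frac{(-1)^jq^{3j^2/2}}{\sin\pi(u+j\tau)}.$$

**(F2) Euler's pentagonal number theorem.** With $\chi=\left(\frac{12}{\cdot}\right)$,
$$\sum_j(-1)^jq^{3j^2/2+j\mu}=\chi(2\mu)\,q^{(1-4\mu^2)/24}(q)_\infty.$$
The case $\mu=\pm\frac12$ is Euler's. For $\mu=\frac32$ the terms cancel in pairs, and shifting $j$ gives all other $\mu$. The exponent $(1-4\mu^2)/24$ is an integer $\le0$ whenever $\chi(2\mu)\ne0$.

**(F3) The eta transformation** [R, Ch. 9]. For $\operatorname{Re}w>0$, put
$$\tau=\frac hk+iw,\qquad W=\frac1{k^2w},\qquad \tau'=\frac{h'}k+iW=\frac{h'\tau-(hh'+1)/k}{k\tau-h},\qquad q'=e(\tau').\tag{1}$$
Then $(q')_\infty=\omega_{h,k}(kw)^{1/2}e^{\pi(W-w)/12}(q)_\infty$, with the principal square root.

**(F4) The eta multiplier.** If $h>0$ and $h\bar h\equiv1\pmod{24k}$, then
$$\omega_{h,k}=\left(\frac kh\right)e\left(\frac{(k^2-3k+1)h+\bar h}{24k}\right).$$
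This is the Jacobi-symbol formula for the multiplier ([R, §74], [K, Ch. 4]), applied to the matrix $\left(\begin{smallmatrix}\bar h&*\\k&h\end{smallmatrix}\right)$. Its upper right entry is divisible by $24$, and $\bar h\equiv h\pmod{24}$.

## 2. A lattice sum

Let $\Lambda\subset\mathbb C$ be a lattice of covolume $V$. Put $\epsilon(z)=1$ for $z\in2\Lambda$ and $\epsilon(z)=-1$ for all other $z\in\Lambda$. For $v\notin\Lambda$, define
$$E(v,\Lambda)=\frac1\pi\sum_{z\in\Lambda}\frac{\epsilon(z)}{v+z}\exp\left(-\frac{3\pi}{2V}|v+z|^2+\frac{3\pi i}{V}\operatorname{Im}(v\bar z)\right),\qquad G(v,\tau)=\frac{E(v,\mathbb Z\tau+\mathbb Z)}{(q)_\infty}.$$
The sum converges absolutely. Clearly $G(v,\tau+1)=G(v,\tau)$, and $E(tv,t\Lambda)=t^{-1}E(v,\Lambda)$ for $t\in\mathbb C^\times$.

In the notation (1) we have $\mathbb Z\tau+\mathbb Z=t(\mathbb Z\tau'+\mathbb Z)$ with $t=h-k\tau=-ikw$, and $u/t=ikuW$. So (F3) gives
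$$G(u,\tau)=\omega_{h,k}(kw)^{-1/2}e^{-\pi w/12}F_W(h),\qquad\text{where}\quad F_W(h):=ie^{\pi W/12}\,G(ikuW,\tau').\tag{2}$$
This is the only transformation law we need. The next lemma expands both sides of it.

**Lemma 1.** *Let $v=\alpha\tau+\beta\notin\mathbb Z\tau+\mathbb Z$ with $\alpha,\beta$ real, and let $b$ be an integer with $|b-3\alpha|\le\frac12$. Then*
$$G(v,\tau)=e(-\tfrac32\alpha v)\left[\frac1{(q)_\infty}\sum_j\frac{(-1)^jq^{3j^2/2}e(b(v+j\tau))}{\sin\pi(v+j\tau)}+i\sum_\mu\chi(2\mu)\Delta_\mu\, q^{(1-4\mu^2)/24}e(\mu v)\right],\tag{3}$$
*where, with $\rho=\mu-3\alpha$,*
$$\Delta_\mu=\operatorname{sgn}(\mu-b)-\operatorname{erf}\big(\rho\sqrt{2\pi y/3}\big),\qquad|\Delta_\mu|\le e^{-2\pi y\rho^2/3}.$$

*Proof.* By the choice of $b$, the number $\rho$ is zero or has the sign of $\mu-b$. The bound on $\Delta_\mu$ therefore follows from $1-\operatorname{erf}t\le e^{-t^2}$ for $t\ge0$.

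For fixed $b$, both sides of (3) are continuous in $v$, so we may assume $\alpha\notin\mathbb Z$. Fix $j$ and put $s=j+\alpha\neq0$. For $z=j\tau+m$ we have $\epsilon(z)=(-1)^{j+m+jm}$ and $\operatorname{Im}(v\bar z)=y(\alpha m-\beta j)$. Hence the terms of $E$ with this $j$ sum to
$$(-1)^je(-\tfrac32\beta j)\sum_{m\in\mathbb Z}e(-m\xi_0)\,g(m+\beta+sx),$$
where
$$\xi_0=\tfrac12+\tfrac32(j-\alpha),\qquad g(t)=\frac{e^{-3\pi(t^2+s^2y^2)/(2y)}}{\pi(t+isy)}.$$

The function $g$ is Schwartz. Let $\hat g(\xi)=\int_{\mathbb R}g(t)e(-\xi t)\,dt$. Differentiating $e^{2\pi sy\xi}\hat g(\xi)$ under the integral sign cancels the denominator of $g$ and leaves a Gaussian integral:
$$\frac d{d\xi}\left(e^{2\pi sy\xi}\hat g(\xi)\right)=-2i\sqrt{2y/3}\;e^{-\frac{2\pi y}3(\xi-\frac32s)^2}.$$
Since $e^{2\pi sy\xi}\hat g(\xi)\to0$ as $s\xi\to-\infty$, we get
$$\hat g(\xi)=-ie^{-2\pi sy\xi}\left[\operatorname{sgn}s+\operatorname{erf}\big((\xi-\tfrac32s)\sqrt{2\pi y/3}\big)\right].$$

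By Poisson summation, the sum over $m$ equals $\sum_{\xi\in\xi_0+\mathbb Z}\hat g(\xi)e(\xi(\beta+sx))$. Write $\xi=\mu+\frac32(j-\alpha)$, so that $\xi-\frac32s=\rho$. Using $\beta+s\tau=v+j\tau$ and summing over $j$, we obtain
$$E=-i\,e(-\tfrac32\alpha v)\sum_{j,\mu}\left[\operatorname{sgn}s+\operatorname{sgn}(\mu-b)-\Delta_\mu\right](-1)^jq^{3j^2/2}e(\mu(v+j\tau)).$$

Including the prefactor but not the bracket, the $(j,\mu)$ term has modulus $e^{-2\pi y(\frac32s^2+s\rho)}$. The form $\frac32s^2+s\rho+\frac13\rho^2$ is positive definite, so the part containing $\Delta_\mu$ converges absolutely. Summing that part over $j$ by (F2) gives the second sum in (3). Summing the other part over $\mu$ gives the first sum in (3), by the geometric series
$$\frac{e(bX)}{\sin\pi X}=-i\sum_\mu\left[\operatorname{sgn}(\operatorname{Im}X)+\operatorname{sgn}(\mu-b)\right]e(\mu X)\qquad(\operatorname{Im}X\ne0)\tag{4}$$
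with $X=v+j\tau$. ∎

Take $v=u$, so that $\alpha=b=0$. As a function of $x$, the second sum in (3) has only integer frequencies $\le0$. So (F1) gives, for every $n\ge1$ and $y>0$,
$$A(u;n)=\sin(\pi u)\int_0^1G(u,\tau)\,e(-n\tau)\,dx.\tag{5}$$

## 3. The sums over $h$

For a function $f$ on $(\mathbb Z/k\mathbb Z)^\times$, put
$$\|f\|=\inf\Big\{\sum_{m\in\mathbb Z}|a_m|\ :\ f=\sum_{m\in\mathbb Z} a_m\zeta^m\Big\}.$$
This is a norm, and $\|fg\|\le\|f\|\,\|g\|$.

**Lemma 2.** *Let $\kappa(k)=\prod_{p\parallel k}2p^{-1/2}$, the product being over the primes that divide $k$ exactly once. Then, uniformly in $n$,*
$$S_k[f]\ll k\,\kappa(k)\,\|f\|.$$
*Moreover, $\sum_{k\le X}\kappa(k)\ll\sqrt X\log^2 2X$ for $X\ge1$.*

*Proof.* For the first claim it suffices to show $S_k[\zeta^m]\ll k\kappa(k)$. Every reduced class modulo $k$ has the same number of reduced lifts modulo $24k$. So (F4) gives
$$|S_k[\zeta^m]|\le\Bigg|\sum_{h\in(\mathbb Z/24k\mathbb Z)^\times}\left(\frac kh\right)e\left(\frac{(k^2-3k+1-24n)h+(1-24m)\bar h}{24k}\right)\Bigg|.$$
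The symbol $(\frac k\cdot)$ is a character modulo $4k$. By the Chinese remainder theorem, the sum factors over the prime powers $p^\nu\parallel24k$. We bound each factor trivially by $p^\nu$, unless $p\ge5$ and $p\parallel k$. In that case quadratic reciprocity shows that the factor has the form
$$K=\sum_{d\in(\mathbb Z/p\mathbb Z)^\times}\left(\frac dp\right)e\left(\frac{n_1d+n_2\bar d}p\right),\qquad n_1,n_2\in\mathbb Z.$$
It remains to show that $|K|\le2\sqrt p$.

If $p\mid n_2$, then $K$ is a Gauss sum or zero. Otherwise let $g_p$ be the quadratic Gauss sum, of modulus $\sqrt p$. For $p\nmid d$, completing the square gives
$$\sum_{t\bmod p}e\left(\frac{2t-\bar n_2dt^2}p\right)=g_p\left(\frac{-n_2d}p\right)e\left(\frac{n_2\bar d}p\right),$$
while for $p\mid d$ the left side vanishes. Multiply by $e(n_1d/p)$ and sum over all $d$ modulo $p$. The result is
$$p\sum_{t^2\equiv n_1n_2\ (p)}e(2t/p)=\pm g_pK.$$
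There are at most two values of $t$, so $|K|\le2\sqrt p$.

For the second claim, let $k_0=\prod_{p\parallel k}p$. Then $\kappa(k)=\sigma_0(k_0)/\sqrt{k_0}$, where $\sigma_0$ counts divisors. The quotient $k/k_0$ is a square times a cube, and there are $O(\sqrt Y)$ such numbers up to $Y$. Hence
$$\sum_{k\le X}\kappa(k)\ll\sqrt X\sum_{k_0\le X}\frac{\sigma_0(k_0)}{k_0}\le\sqrt X\,(1+\log X)^2.\qquad∎$$

## 4. The growing terms

Put $P_W=\sum_{(\delta,f)\in\mathcal P_k}e^{2\pi\delta W}f$.

**Lemma 3.** *Every pair in $\mathcal P_k$ has $0<\delta\le\frac1{24}$, and $\sum_{(\delta,f)\in\mathcal P_k}\|f\|\ll c$. If $\operatorname{Re}W\ge\frac12$, then $\|F_W-P_W\|\ll c$.*

*Proof.* Write $T^t=e^{-2\pi tW}$, so that $|T|\le e^{-\pi}$. Apply Lemma 1 at $\tau'=h'/k+iW$ and $v=ikuW$. Then $\alpha=ku$, $q'=\zeta T$ and $e(tv)=T^{\alpha t}$. We use the same $b$ for all $h$, so $\Delta_\mu$ does not depend on $h$. As before, put $s=j+\alpha$ and $\rho=\mu-3\alpha$.

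The second sum in (3) contributes
$$-\sum_\mu\chi(2\mu)\Delta_\mu\,\zeta^{(1-4\mu^2)/24}\,T^{-\rho^2/6}$$
to $F_W$. By the bound on $\Delta_\mu$, this has norm at most $\sum_\mu e^{-\pi\rho^2/6}\ll1$.

The first sum in (3) contributes
$$T^{-1/24}\sum_{\nu\ge0}p(\nu)\zeta^\nu T^\nu\sum_jL_j,\qquad L_j=i\,e(-\tfrac32\alpha v)\frac{(-1)^je\big(\frac32j^2\tau'+b(v+j\tau')\big)}{\sin\pi(v+j\tau')},\tag{6}$$
where $p(\nu)$ is the partition function.

If $s\neq0$, then $|s|\ge1/c$, and (4) gives
$$L_j=2(-1)^j\operatorname{sgn}(s)\sum_{\mu:\ s(\mu-b)>0}\zeta^{3j^2/2+j\mu}\;T^{\frac32s^2+s\rho}.\tag{7}$$
Here the exponents of $\zeta$ are integers, and $s\rho$ runs through a progression of nonnegative numbers with difference $|s|$.

If $s=0$, then $\lambda=0$, $j=-M$, $b=3M$ and $v+j\tau'=-uh'$. Substituting in (6) gives $L_j=f_*$. In this case $\zeta^{-M}=e(-uh')$ is a primitive $c$-th root of unity, so
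$$(1-\zeta^{-M})^{-1}=-\frac1c\sum_{r=0}^{c-1}r\,\zeta^{-Mr},\qquad\text{whence}\qquad\|f_*\|\le c.$$

Multiplied out, (6) is thus a series of terms $fT^\theta$ with
$$\theta=\nu+\tfrac32s^2+|s\rho|-\tfrac1{24}\ \ge\ -\tfrac1{24},$$
where $s\rho$ is read as $0$ when $s=0$. Neither $f$ nor $\theta$ depends on $W$, and
$$\sum\|f\|e^{-\pi\theta}\ll\sum_{\nu\ge0}p(\nu)e^{-\pi\nu}\Bigg(c+\sum_{j:\ s\ne0}\frac{e^{-3\pi s^2/2}}{1-e^{-\pi|s|}}\Bigg)\ll c.$$
So the terms with $\theta\ge0$ have total norm $O(c)$, and the terms with $\theta<0$ satisfy $\sum\|f\|\ll c$.

It remains to identify the terms with $\theta<0$. They have $\nu=0$ and $|s|<\frac16$, which forces $j=-M$, $s=\lambda$ and $b=3M$. If $\lambda=0$, we get the single term $f_*T^{-1/24}$. If $0<|\lambda|<\frac16$, then $\mu=3M+\operatorname{sgn}(\lambda)(r+\frac12)$ in (7), with $r\ge0$, and
$$\theta=-\delta_r,\qquad\tfrac32j^2+j\mu=m_r,\qquad(-1)^j\operatorname{sgn}s=(-1)^{\lfloor ku\rfloor}.$$
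These are exactly the terms of $P_W$. ∎

## 5. Proof of the theorem

For $n\le3$, both $A(u;n)$ and, by Lemma 3, the main term are $O(c)$. So let $n\ge4$, and put $\tilde n=n-\frac1{24}$.

**Step 1: a partition of unity.** Fix a smooth function $\psi\ge0$ with $\psi(y)=0$ for $y\le\frac12$ and $\psi(y)=1$ for $y\ge\frac34$. Let $\gamma$ run over $\Gamma_\infty\backslash\mathrm{SL}_2(\mathbb Z)$, where $\Gamma_\infty$ is the upper triangular subgroup, and put
$$\phi(\tau)=\frac{\psi(\operatorname{Im}\tau)}{\sum_\gamma\psi(\operatorname{Im}\gamma\tau)}.$$
The denominator is a locally finite sum and is $\mathrm{SL}_2(\mathbb Z)$-invariant. It is at least $1$, because every orbit contains a point of height at least $\sqrt3/2$. So $\phi$ is smooth and $1$-periodic, and $\sum_\gamma\phi(\gamma\tau)=1$.

We have $\phi=0$ for $y\le\frac12$. We also have $\phi=1$ for $y\ge2$, since $\operatorname{Im}\gamma\tau\le1/y$ for every nontrivial coset. In particular $\phi$ and $\partial_x^2\phi$ are bounded, so the Fourier coefficients of $\phi$ in $x$ are $O(1/(1+m^2))$, uniformly in $y$. Hence the function $\phi_W(h)=\phi(h'/k+iW)$ satisfies $\|\phi_W\|\ll1$.

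Now write $\phi_WF_W-P_W=\phi_W(F_W-P_W)+(\phi_W-1)P_W$. The last term vanishes unless $\operatorname{Re}W<2$, and in that range $\|P_W\|\ll c$. So Lemma 3 gives
$$\|\phi_WF_W-P_W\|\ll c\qquad(\operatorname{Re}W\ge\tfrac12).\tag{8}$$

**Step 2: unfolding.** Take $y=2/n$ in (5) and insert $\sum_\gamma\phi(\gamma\tau)=1$. The trivial coset contributes nothing, since $y\le\frac12$. The other cosets correspond to the bottom rows $(k,-h)$ with $k\ge1$ and $(h,k)=1$, and for these $\phi(\gamma\tau)=\phi(\tau')$ in the notation (1). By periodicity, the integrals over $[0,1]$ for all $h$ in one class modulo $k$ combine into one integral over the line $\operatorname{Re}w=2/n$.

On this line $\operatorname{Re}W=2/(nk^2|w|^2)$. So $\operatorname{Re}W\ge\frac12$ exactly on the segment
$$I_k=\{w:\ \operatorname{Re}w=2/n,\ |w|\le R_k\},\qquad R_k=\frac2{k\sqrt n},$$
and $\phi(\tau')=0$ elsewhere. The segment is nonempty exactly when $k\le\sqrt n$. Orient it upwards. By (2),
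$$A(u;n)=\sin(\pi u)\sum_{k\le\sqrt n}k^{-1/2}\int_{I_k}S_k[\phi_WF_W]\;w^{-1/2}e^{2\pi\tilde nw}\,\frac{dw}i.\tag{9}$$
We also note that
$$\int_{I_k}\left|w^{-1/2}e^{2\pi\tilde nw}\right||dw|\le e^{4\pi}\int_{-R_k}^{R_k}|t|^{-1/2}\,dt\ll R_k^{1/2}.\tag{10}$$

**Step 3: the main integral.** We claim that for $0<\delta\le\frac1{24}$ and $k\le\sqrt n$,
$$\int_{I_k}w^{-1/2}e^{2\pi(\tilde nw+\delta W)}\,\frac{dw}i=\sqrt{\frac2{\tilde n}}\,\sinh\frac{4\pi\sqrt{\tilde n\delta}}k+O(R_k^{1/2}).\tag{11}$$

Extend $I_k$ to a Hankel contour $\mathcal H$. From each endpoint, follow the circle $|w|=R_k$ leftwards to $-R_k$, and then the corresponding side of the negative real axis to $-\infty$. Expand $e^{2\pi\delta W}$ in powers of $1/w$, which is bounded on $\mathcal H$. Hankel's formula gives
$$\int_{\mathcal H}w^{-1/2}e^{2\pi(\tilde nw+\delta W)}\,\frac{dw}i=2\pi\sum_{r\ge0}\frac{(2\pi\delta/k^2)^r(2\pi\tilde n)^{r-1/2}}{r!\,\Gamma(r+\frac12)}=\sqrt{\frac2{\tilde n}}\,\cosh\frac{4\pi\sqrt{\tilde n\delta}}k.$$

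On the two arcs, $\operatorname{Re}w\le2/n$ and $\operatorname{Re}W=\frac n4\operatorname{Re}w\le\frac12$, so the arcs contribute $O(R_k^{1/2})$. On the two rays $W<0$, so they contribute at most $2\int_0^\infty t^{-1/2}e^{-2\pi\tilde nt}\,dt\ll n^{-1/2}$. Replacing $\cosh$ by $\sinh$ also costs $O(n^{-1/2})$. Since $R_k\ge2/n$, this proves (11).

**Step 4: conclusion.** In (9), replace $\phi_WF_W$ by $P_W$, and evaluate the resulting integrals by (11). Since
$$\sqrt{\frac2{\tilde n}}=\frac{4\sqrt3}{\sqrt{24n-1}},\qquad 4\sqrt{\tilde n\delta}=\frac{\sqrt{2\delta(24n-1)}}{\sqrt3},$$
this gives the main term of the theorem.

The error from the replacement is bounded by Lemma 2, (8) and (10). The error from (11) is bounded by Lemma 2 and $\sum_{\mathcal P_k}\|f\|\ll c$. Each of the two errors is
$$\ll\sum_{k\le\sqrt n}k^{-1/2}\cdot c\,k\,\kappa(k)\cdot R_k^{1/2}\ \ll\ c\,n^{-1/4}\sum_{k\le\sqrt n}\kappa(k)\ \ll\ c\log^2 2n,$$
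by the second part of Lemma 2. This proves the theorem. ∎
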